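\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\uno}{{\bf 1}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\ssigma}{{\boldsymbol\sigma}}
\newcommand{\Paths}{\mathcal C}
\newcommand{\Test}{\mathcal D}
\newcommand{\Rp}{\mathcal R_+}

\begin{document}

\title[Nonbranching of Regular Lagrangian Flows]{A short proof of the nonbranching theorem\\ for Regular Lagrangian Flows}
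\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Bianchini, Renzi and Vitillaro proved in \cite{ABRV} that, if nonnegative bounded solutions of the continuity equation are unique, then outside a negligible set the trajectories of the Regular Lagrangian Flow do not branch. We give a short proof of their theorem (Theorem~\ref{thm:main}). By the Hahn--Banach theorem, uniqueness forces the transport operator to have dense range in a weighted $L^1$ space, and integration along trajectories then shows that the future of a trajectory is a function of its present position. This one argument yields nonbranching, uniqueness of the generalized flow and its deterministic character. Optimal transport duality and switching of curves are not needed. We also show in Example~\ref{ex:vacuous} that one implication of the theorem requires the existence of a generalized flow, an assumption which is tacit in \cite{ABRV}.
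\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We fix $T\in(0,\infty)$ and a Borel vector field $\bb:(0,T)\times\R^d\to\R^d$, on which the only standing hypothesis is
\begin{equation}\label{eq:growth}
\frac{|\bb|}{1+|x|}\in L^1\bigl((0,T);L^\infty(\R^d)\bigr)+L^1\bigl((0,T);L^1(\R^d)\bigr).
\end{equation}
Writing $\bb_t=\bb(t,\cdot)$, we compare the distributional solutions of the continuity equation
\begin{equation}\label{eq:CE}
\partial_t\rho_t+{\rm div}(\bb_t\rho_t)=0\qquad\text{in $(0,T)\times\R^d$}
\end{equation}
with the \emph{characteristics} of $\bb$, that is, the absolutely continuous curves $\gamma:[0,T]\to\R^d$ such that
\begin{equation}\label{eq:ODE}
\gamma'(t)=\bb_t(\gamma(t))\qquad\text{for a.e. $t\in(0,T)$.}
\end{equation}

\medskip

In the theory of DiPerna--Lions \cite{DL} and Ambrosio \cite{Am}, a Regular Lagrangian Flow (RLF) assigns a characteristic to almost every initial point, in such a way that Lebesgue measure is compressed at most by a bounded factor. A generalized flow (GRLF) is allowed to choose the characteristic at random. Ambrosio showed that well posedness of \eqref{eq:CE} among nonnegative bounded solutions makes every GRLF deterministic, and hence unique; see \cite[Theorem~5.4]{Am} and \cite[Theorem~3.4]{ACF}. This says that trajectories do not split at time $0$. Whether two of them can meet and then separate is a more delicate question, since a single negligible set has to serve for uncountably many possible meeting times. Bianchini and Bonicatto \cite{BB20,BB21} introduced untangling properties of this kind as a means of proving uniqueness. Recently Ambrosio, Bianchini, Renzi and Vitillaro \cite[Theorem~4.3]{ABRV} proved that, conversely, uniqueness implies forward nonbranching.

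The proof in \cite{ABRV} first invokes Ambrosio's theorem to obtain a deterministic flow. After a reduction by Lusin's theorem, it applies Kellerer's duality theorem \cite{Kel} to the set of branching pairs. If branching cannot be removed by discarding a small set, some transport plan charges these pairs. One disintegrates the plan, switches the paired curves where they meet, and estimates the compression of the result, which turns out to be a second GRLF.

\medskip

The purpose of this note is to prove the same theorem by a direct argument. Let $L=\partial_t+\bb\cdot\nabla$ act on test functions vanishing at time $T$, and let $\rho\geq0$ solve \eqref{eq:CE}. If $|u|\leq1$ and $u\rho$ annihilates the range of $L$, then $(1+u)\rho$ is a nonnegative solution with the same initial datum as $\rho$. So uniqueness implies that $L$ has dense range in $L^1(\rho\Leb{d+1})$. Given an open set $U$ in space-time, we can therefore choose $\varphi_n$ with $L\varphi_n\to-\uno_U$ fast. Along almost every trajectory $\gamma$ we get
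$$
\varphi_n(t,\gamma(t))\longrightarrow\int_t^T\uno_U(s,\gamma(s))\,ds\qquad\text{for \emph{all} $t\in[0,T]$.}
$$
The left hand side depends only on the point $(t,\gamma(t))$. The right hand side, as $U$ runs through a countable base, determines $\gamma$ on $[t,T]$. This is nonbranching, and the case $t=0$ is Ambrosio's theorem, which is thus a consequence of the argument and no longer an input. Beyond textbook measure theory and functional analysis we use only the superposition principle. As in \cite{ABRV}, it serves to pass from uniqueness of the GRLF to uniqueness for \eqref{eq:CE}, and it plays no role in the argument just described.

\medskip

Each of the two steps has a classical origin. The perturbation $(1+u)\rho$ is the device of the Douglas--Naimark theorem on extremal measures and density in $L^1$, see \cite{Dou}. For transport equations, the link between uniqueness and approximation by smooth functions was established by Bouchut and Crippa \cite{BC}; see also \cite{GKPZ}. The passage from fast $L^1$ convergence to convergence along almost every curve is the argument of Fuglede's lemma \cite{Fu}. Our contribution is the observation that together they give nonbranching. A related result for Fokker--Planck equations is in \cite{BCR}, where potential theory is used to derive the strong Markov property from uniqueness among dominated solutions and further hypotheses. We do not discuss the results of \cite{ABRV} on $SBD$ and $BV$ vector fields.

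\medskip

One point of the statement needs care. In \cite[Theorem~4.3]{ABRV}, the condition that there is at most one GRLF is asserted to be equivalent to uniqueness for \eqref{eq:CE}. The proof that the former implies the latter starts from a given GRLF, and we make this assumption explicit. Nothing is lost by doing so, because the implication is false when there is no GRLF. The following example combines a region of compression with a point singularity of the kind used in \cite[Section~IV]{DL}.

\begin{example}\label{ex:vacuous}
Let $d=2$, $T=1$ and, with the conventions ${\rm sign}(0)=0$ and $\bb(0)=0$, set
$$
\bb(x):=
\begin{cases}
{\rm sign}(x_1)\,x/|x|^2&\text{if $x_1\leq2$,}\\
({\rm sign}(4-x_1),0)&\text{if $x_1>2$.}
\end{cases}
$$
Then \eqref{eq:growth} holds. Every characteristic starting in the strip $\{|x_1-4|<1\}$ lies on the line $\{x_1=4\}$ at time $1$. Hence there is no GRLF, and in particular there is at most one.

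Now consider the quarter disc $Q$ of the points $x=\sqrt{2\tau}\,(-\cos\theta,\sin\theta)$ with $0<\tau<1$ and $0<\theta<\pi/2$. From each $x\in Q$ start the two characteristics
$$
\gamma_x^\pm(t):=
\begin{cases}
\sqrt{2(\tau-t)}\,(-\cos\theta,\sin\theta)&\text{if $t\leq\tau$,}\\
\sqrt{2(t-\tau)}\,(\cos\theta,\pm\sin\theta)&\text{if $t\geq\tau$.}
\end{cases}
$$
The area element in polar coordinates is $d(r^2/2)\,d\theta$, so both maps $x\mapsto\gamma^\pm_x(t)$ are injective and area preserving off the arc $\{\tau=t\}$. The images of $\uno_Q\Leb{2}$ under these maps give two solutions $0\leq\rho^\pm\leq1$ of \eqref{eq:CE} with initial datum $\uno_Q$. At time $1$ they are concentrated on different quadrants.
\end{example}

\section{Preliminary definitions and results}

{\bf Main notation.} We write $\Paths=C([0,T];\R^d)$, with the uniform topology, and $\ev_t(\gamma)=\gamma(t)$ for $\gamma\in\Paths$. Lebesgue measure is $\Leb{d}$, the indicator function of a set $E$ is $\uno_E$, and $f_\#\mu$ is the image of a measure $\mu$ under a Borel map $f$. All measures are nonnegative Borel measures, and we always choose Borel representatives of functions.

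\subsection{Weak solutions and the transport operator}

Let $\Test=C^1_c([0,T)\times\R^d)$, its elements being extended by $0$ at $t=T$, and put
$$
L\varphi:=\partial_t\varphi+\bb\cdot\nabla\varphi,\qquad\varphi\in\Test.
$$
By \eqref{eq:growth}, $L\varphi\in L^1((0,T)\times\R^d)$. If $\gamma$ is a characteristic, the chain rule and \eqref{eq:ODE} give
\begin{equation}\label{eq:chain}
\varphi(t,\gamma(t))=-\int_t^TL\varphi(s,\gamma(s))\,ds\qquad\text{for all $t\in[0,T]$, $\varphi\in\Test$.}
\end{equation}

As in \cite{ABRV}, $\Rp$ is the class of nonnegative $\rho\in L^\infty\bigl((0,T);L^1\cap L^\infty(\R^d)\bigr)$ such that $t\mapsto\rho_t$ is continuous on $[0,T]$ in duality with $C^1_c(\R^d)$. We use the usual weak form of the Cauchy problem: $\rho$ solves \eqref{eq:CE} with initial datum $\rho_0$ when
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_{\R^d}\rho\,L\varphi\,dx\,dt=-\int_{\R^d}\varphi(0,x)\rho_0(x)\,dx\qquad\text{for all $\varphi\in\Test$.}
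\end{equation}
Continuity in time is only a normalization. It is a standard fact (see for instance \cite{AC}) that a nonnegative $\rho\in L^\infty\bigl((0,T);L^1\cap L^\infty(\R^d)\bigr)$ satisfying \eqref{eq:weak} agrees almost everywhere with a unique element of $\Rp$, whose value at time $0$ is $\rho_0$.

\subsection{The superposition principle}

For the following classical theorem of Ambrosio we refer to \cite{AC} or \cite[Theorem~2.1]{ACF}. The hypothesis made there, $\int_0^T\!\int\rho\,|\bb|/(1+|x|)\,dx\,dt<\infty$, holds for every $\rho\in\Rp$ by \eqref{eq:growth}.

\begin{theorem}[Superposition principle]\label{thm:superpo}
If $\rho\in\Rp$ solves \eqref{eq:CE}, there is a finite measure $\ssigma$ on $\Paths$, concentrated on characteristics, such that $(\ev_t)_\#\ssigma=\rho_t\Leb{d}$ for all $t\in[0,T]$.
\end{theorem}

\section{Regular Lagrangian Flows}

\begin{definition}[Regular measures, GRLF and RLF]
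A measure $\ssigma$ on $\Paths$ is called regular if it is concentrated on characteristics and, for some constant $C$,
\begin{equation}\label{eq:compression}
(\ev_t)_\#\ssigma\leq C\Leb{d}\qquad\text{for all $t\in[0,T]$.}
\end{equation}
A GRLF is a regular measure $\eeta$ with $(\ev_0)_\#\eeta=\Leb{d}$. A RLF is a Borel map $\R^d\ni x\mapsto\XX(\cdot,x)\in\Paths$, with $\XX(0,x)=x$ for $\Leb{d}$-a.e. $x$, under which the image of $\Leb{d}$ is regular.
\end{definition}

Disintegrating a GRLF with respect to $\ev_0$ we write $\eeta=\int\eta_x\,dx$, where $(\eta_x)$ is a Borel family of probability measures and, for $\Leb{d}$-a.e. $x$, $\eta_x$ is concentrated on characteristics starting at $x$. As in \cite[Section~3]{ABRV}, we identify $\eeta$ with this family, which is determined up to a negligible set of $x$. The RLFs correspond to the case $\eta_x=\delta_{\XX(\cdot,x)}$.

Sums of two regular measures are regular, and so are their multiples by bounded nonnegative Borel functions. If $\ssigma$ is regular and finite, then $(\ev_t)_\#\ssigma=\rho_t\Leb{d}$ defines an element $\rho\in\Rp$, which we call the \emph{density} of $\ssigma$. By Fubini's theorem,
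\begin{equation}\label{eq:fubini}
\int_\Paths\int_0^Tf(s,\gamma(s))\,ds\,d\ssigma(\gamma)=\int_0^T\!\!\int_{\R^d}f\rho\,dx\,ds
\end{equation}
for every Borel function $f$ which is nonnegative or integrable. Integrating \eqref{eq:chain} at $t=0$ with respect to $\ssigma$ we obtain \eqref{eq:weak}. Thus the density of a finite regular measure solves \eqref{eq:CE}.

\section{Forward uniqueness and nonbranching}

\begin{definition}[Forward nonbranching]\label{def:fnb}
A set $\Gamma\subseteq\Paths$ is forward nonbranching if, for all $\gamma,\tilde\gamma\in\Gamma$ and all $t\in[0,T]$,
$$
\gamma(t)=\tilde\gamma(t)\qquad\Longrightarrow\qquad\gamma=\tilde\gamma\quad\text{on $[t,T]$.}
$$
\end{definition}

For two distinct curves of such a set, the closed set of times at which they agree is either empty or an interval $[t,T]$ with $t>0$. Hence $\Gamma$ is also forward nonbranching in the sense of \cite[Definition~4.1]{ABRV}, where only positive times are considered.

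\begin{lemma}\label{lem:key}
Assume that solutions of \eqref{eq:CE} in $\Rp$ are determined by their initial datum. Then every regular measure $\ssigma$ is concentrated on a forward nonbranching Borel set.
\end{lemma}

\begin{proof}
Multiplying $\ssigma$ by $e^{-|\gamma(0)|}$ does not change its negligible sets, so we may assume that $\ssigma$ is finite. Let $\rho$ be its density, and let $\mu$ be the finite measure $\rho\Leb{d+1}$ on $(0,T)\times\R^d$.

\smallskip
{\em Step 1: $L\Test$ is dense in $L^1(\mu)$.} Let $u$ be a Borel function with $|u|\leq1$ and $\int u\,L\varphi\,d\mu=0$ for all $\varphi\in\Test$. Then $(1+u)\rho$ lies between $0$ and $2\rho$, and it satisfies \eqref{eq:weak} with the same initial datum as $\rho$. By uniqueness $(1+u)\rho=\rho$ almost everywhere, that is, $u=0$ $\mu$-a.e. The Hahn--Banach theorem gives the claim.

\smallskip
{\em Step 2: the present determines the future.} Let $(U_k)_{k\geq1}$ be a countable base of open sets of $(0,T)\times\R^d$. By Step~1, for $k,n\geq1$ there is $\varphi_{k,n}\in\Test$ with $\|L\varphi_{k,n}+\uno_{U_k}\|_{L^1(\mu)}\leq2^{-n}$. By \eqref{eq:fubini}, the Borel functions
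$$
E_{k,n}(\gamma):=\int_0^T\bigl|L\varphi_{k,n}+\uno_{U_k}\bigr|(s,\gamma(s))\,ds
$$
satisfy $\int\sum_nE_{k,n}\,d\ssigma\leq1$ for each $k$. Hence $\ssigma$ is concentrated on a Borel set $\Gamma$ of characteristics on which $\lim_nE_{k,n}=0$ for every $k$. By \eqref{eq:chain},
\begin{equation}\label{eq:future}
\lim_{n\to\infty}\varphi_{k,n}(t,\gamma(t))=\int_t^T\uno_{U_k}(s,\gamma(s))\,ds
\qquad\text{for all $\gamma\in\Gamma$, $t\in[0,T]$, $k\geq1$,}
\end{equation}
because the $n$-th term differs from the right hand side by at most $E_{k,n}(\gamma)$.

Let $\gamma,\tilde\gamma\in\Gamma$ with $\gamma(t)=\tilde\gamma(t)$. The left hand side of \eqref{eq:future} is the same for both curves, so after time $t$ their graphs spend the same amount of time in each $U_k$. If $\gamma(s)\neq\tilde\gamma(s)$ for some $s\in(t,T)$, some $U_k$ contains $(s,\gamma(s))$ and misses the graph of $\tilde\gamma$, which is closed. The time spent in this $U_k$ is positive for $\gamma$ and zero for $\tilde\gamma$, a contradiction. By continuity, $\gamma=\tilde\gamma$ on $[t,T]$.
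\end{proof}

We can now prove \cite[Theorem~4.3]{ABRV}. Adding two flows in order to compare them is an idea from \cite{Am}, and the proof of (a)$\Rightarrow$(b) is a small variation on the one in \cite{ABRV}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:growth} and consider the conditions:
\begin{itemize}
\item[(a)] there is at most one GRLF;
\item[(b)] for every nonnegative $\rho_0\in L^1\cap L^\infty(\R^d)$, at most one solution $\rho\in\Rp$ of \eqref{eq:CE} has initial datum $\rho_0$.
\end{itemize}
Then {\rm(b)} implies {\rm(a)}. If a GRLF $\eeta=\int\eta_x\,dx$ exists, the two conditions are equivalent, and they imply:
\begin{itemize}
\item[(i)] for $\Leb{d}$-a.e. $x$, the measure $\eta_x$ is a Dirac mass;
\item[(ii)] for every $\rho_0$ as in {\rm(b)}, the solution in $\Rp$ exists and is given by
\begin{equation}\label{eq:rep}
\rho_t\Leb{d}=(\ev_t)_\#\Bigl(\int_{\R^d}\rho_0(x)\eta_x\,dx\Bigr);
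\end{equation}
\item[(iii)] $\eeta$ is concentrated on a forward nonbranching Borel set $\Gamma\subseteq\Paths$.
\end{itemize}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a), (i), (iii). Let $\eeta$ and $\eeta'$ be GRLFs, possibly equal. By Lemma~\ref{lem:key}, $\eeta+\eeta'$ is concentrated on a forward nonbranching Borel set $\Gamma$, which gives (iii). For $\Leb{d}$-a.e. $x$, both $\eta_x$ and $\eta'_x$ are concentrated on $\{\gamma\in\Gamma:\gamma(0)=x\}$. By Definition~\ref{def:fnb} with $t=0$, this set has at most one element. So $\eta_x$ and $\eta'_x$ are the same Dirac mass, which gives (a) and (i).

\smallskip
(a)$\Rightarrow$(b), (ii), when a GRLF $\eeta$ exists. The measure $\int\rho_0(x)\eta_x\,dx=(\rho_0\circ\ev_0)\eeta$ is finite and regular, so \eqref{eq:rep} defines a solution in $\Rp$ with initial datum $\rho_0$. Conversely, let $\rho\in\Rp$ be any solution with this datum. Dividing by a constant, we may assume $0\leq\rho_0\leq1$. If $\ssigma$ is given by Theorem~\ref{thm:superpo}, the measure
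$$
\ssigma+(1-\rho_0\circ\ev_0)\,\eeta
$$
is regular and its image under $\ev_0$ is $\Leb{d}$. By (a) it equals $\eeta$. Since $\eeta$ is $\sigma$-finite we may subtract, and we find $\ssigma=(\rho_0\circ\ev_0)\eeta$. Hence $\rho$ is given by \eqref{eq:rep}.
\end{proof}

\begin{remark}[What the lemma uses]
Uniqueness is applied in Lemma~\ref{lem:key} to a single initial datum, and only among solutions lying between $0$ and $2\rho$. The bound \eqref{eq:compression} is not essential either. Let $\ssigma$ be any finite measure concentrated on characteristics, let $\mu=dt\otimes(\ev_t)_\#\ssigma$, and suppose that $L\Test\subseteq L^1(\mu)$. If $\mu$ is the only measure $\nu\leq2\mu$ with $\int L\varphi\,d\nu=\int L\varphi\,d\mu$ for all $\varphi\in\Test$, the same two steps show that $\ssigma$ is concentrated on a forward nonbranching Borel set.
\end{remark}

Finally we recover \cite[Corollary~4.5]{ABRV}.

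\begin{corollary}[Nonbranching and disjointness for the RLF]\label{cor:main}
Suppose that a GRLF $\eeta$ exists and that one of the conditions {\rm(a)}, {\rm(b)} of Theorem~\ref{thm:main} holds. Then:
\begin{itemize}
\item[(1)] there is a RLF $\XX$, unique up to a negligible set of initial points, and $\eta_x=\delta_{\XX(\cdot,x)}$ for $\Leb{d}$-a.e. $x$;
\item[(2)] for some $\Leb{d}$-negligible Borel set $\mathcal N$, the set $\{\XX(\cdot,x):x\notin\mathcal N\}$ is forward nonbranching;
\item[(3)] if $\tilde\bb_t:=-\bb_{T-t}$ satisfies the same hypotheses, then $\Leb{d}\ll\XX(T,\cdot)_\#\Leb{d}$, and $\mathcal N$ can be chosen so that $\XX(t,\cdot)$ is injective on $\R^d\setminus\mathcal N$ for every $t\in[0,T]$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(i), the identity $\eta_x=\delta_{\XX(\cdot,x)}$ defines $\XX(\cdot,x)$ on a Borel set of full measure; elsewhere we let it be a fixed curve. This map is Borel because $x\mapsto\eta_x(B)$ is Borel for every Borel set $B\subseteq\Paths$. It is a RLF, and it is unique because every RLF induces a GRLF. This proves (1), and (2) follows from Theorem~\ref{thm:main}(iii).

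For (3), let $j(\gamma)(t)=\gamma(T-t)$, so that $j_\#$ exchanges the regular measures of $\bb$ and those of $\tilde\bb$. By Lemma~\ref{lem:key} applied to $\tilde\bb$, the measure $j_\#\eeta$ is concentrated on a forward nonbranching Borel set $\tilde\Gamma$. With $\Gamma$ as in Theorem~\ref{thm:main}(iii), two curves of $\Gamma\cap j^{-1}(\tilde\Gamma)$ which meet at time $t$ agree both on $[t,T]$ and on $[0,t]$. So we can take
$$
\mathcal N=\bigl\{x:\ \XX(0,x)\neq x\ \text{ or }\ \XX(\cdot,x)\notin\Gamma\cap j^{-1}(\tilde\Gamma)\bigr\}.
$$
Lastly, let $\tilde\eeta$ be the GRLF of $\tilde\bb$ and $w(x)=e^{-|x|}$. The measure $j_\#((w\circ\ev_0)\tilde\eeta)$ is finite and regular for $\bb$, and its density $\rho$ satisfies $\rho_T=w$. By \eqref{eq:rep},
$$
\Leb{d}\ll w\Leb{d}=\XX(T,\cdot)_\#(\rho_0\Leb{d})\ll\XX(T,\cdot)_\#\Leb{d}.
$$
This completes the proof.
\end{proof}

\end{document}
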